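\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\S}{\mathrm{S}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\C}{\mathrm{C}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}

\title[$\L^p$-bounds via a single localization]{$\L^p$-bounds for the generalized Stokes operator with rough coefficients via a single localization}
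\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Haardt's theorem that the Stokes semigroup on $\IR^d$ with bounded measurable coefficients is bounded on $\L^p$ for $|\frac12-\frac1p|<\frac1d+\varepsilon$. We multiply the resolvent equation by a cut-off function. On large balls the error terms, including the pressure, can be absorbed. On balls of the natural size a Neumann series improves the integrability. Young's inequality then gives the theorem. The same estimates yield Haardt's decay, gradient and smoothing estimates and the boundedness of the $\H^\infty$-calculus.
\end{abstract}

\maketitle

\section{Introduction}

Let $L=-\div(\mu\nabla\,\cdot\,)$ be an elliptic system on $\IR^d$ with bounded measurable coefficients. For some $\varepsilon>0$, its semigroup and its functional calculus are bounded on $\L^p$, $1<p<\infty$, when
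\begin{align}\label{eq:I}
 \Big|\frac12-\frac1p\Big|<\frac1d+\varepsilon,
\end{align}
and the scaled gradient of its semigroup is bounded when
\begin{align}\label{eq:II}
 \frac{2d}{d+2}-\varepsilon<p<2+\varepsilon.
\end{align}
We refer to \cite{Auscher} for these results and to \cite{HMM} for their sharpness. The proofs rest on exponential off-diagonal decay.

This note concerns the generalized Stokes operator $A$, whose resolvent problem is
\begin{align}\label{eq:Stokes}
 \left\{\begin{aligned}
 \lambda u-\div(\mu\nabla u)+\nabla\phi&=f+\div F &&\text{in }\IR^d,\\
 \div u&=0&&\text{in }\IR^d,
 \end{aligned}\right.
\end{align}
with $\div f=0$. Here the pressure $\phi$ depends non-locally on $\nabla u$, and only polynomial decay is available. Tolksdorf \cite{T} found a non-local Caccioppoli inequality for \eqref{eq:Stokes} and deduced $\L^p$-bounds for $|\frac12-\frac1p|<\frac1d$. Decay estimates were then obtained by Tolksdorf \cite{T2} and by Haardt and Tolksdorf \cite{HT}. Recently Haardt \cite{H} reached the full ranges \eqref{eq:I} and \eqref{eq:II}. His proof interpolates a local estimate, which has decay, with a global estimate, which goes beyond the Sobolev exponent. This requires an interpolation theory for weighted spaces of divergence-free fields.

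We give a simpler proof of the results of \cite{H}. The main change is that we improve the integrability \emph{locally}. This costs no decay, so the two estimates need not be interpolated. The other two steps become shorter as well; see Table~\ref{table}.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{0.25\textwidth}p{0.43\textwidth}p{0.21\textwidth}}
\toprule
\textbf{Step}&\textbf{In \cite{H}}&\textbf{Here}\\
\midrule
Decay in $\L^2$&Hole-filling and an infinite iteration of estimates from \cite{T}&One absorption\\
\addlinespace
Passing the Sobolev exponent&\v{S}ne\u{\i}berg's theorem on solenoidal Sobolev scales, iterated resolvents&A Neumann series\\
\addlinespace
Combining the two&Real interpolation of weighted solenoidal spaces&Not needed\\
\bottomrule
\end{tabular}
\medskip
\caption{The two proofs of the semigroup bound.}\label{table}
\end{table}

In all statements, $\mu$ satisfies Assumption~\ref{ass} with constants $\mu_\bullet,\mu^\bullet$, and $\omega_0=\arctan(\mu^\bullet/\mu_\bullet)$. The remaining notation is explained in Section~\ref{sec:notation}. We begin with the decay estimates, which are proved in Section~\ref{sec:decay}.

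\begin{theorem}[Decay of the resolvent]\label{thm:decay}
Let $\theta\in[0,\pi-\omega_0)$, $\nu\in(0,d+2)$ and $p\in[2,\infty)$ with $\frac12-\frac1p\le\frac1d$. Let $u\in\W^{1,2}_\sigma$ solve \eqref{eq:Stokes} with $\lambda\in\S_\theta$, $f\in\L^2_\sigma$ and $F\in\L^2$. For every ball $B$ of radius $r$ we have, with $t=|\lambda|r^2$,
\begin{align*}
 \|u\|_{\L^p(B)}^2\le C\,\frac{\max\{t,t^{-(d+2)/2}\}}{|\lambda|\,r^{d(1-\frac2p)}}\sum_{n=0}^\infty2^{-\nu n}\int_{C_n(B)}\Big(\frac{|f|^2}{|\lambda|}+|F|^2\Big).
\end{align*}
If $f$ and $F$ vanish on $2B$, the maximum can be replaced by $\max\{1,t^{-(d+2)/2}\}$. Here $C$ depends on $\theta,\nu,d,\mu_\bullet,\mu^\bullet$ and, if $d=2$, on $p$.
\end{theorem}

Since $\frac{d+2}2\le d+1$, this contains \cite[Thm.~1.1]{H}. The next three theorems hold with one number $\varepsilon=\varepsilon(d,\mu_\bullet,\mu^\bullet)>0$, which is fixed in Lemma~\ref{lem:Meyers} and does not depend on any angle. The main one, proved in Section~\ref{sec:sg}, concerns the semigroup.

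\begin{theorem}[$\L^p$-bounds for the semigroup]\label{thm:sg}
Let $\beta\in[0,\frac\pi2-\omega_0)$, and let $1<q\le p<\infty$ both lie in the range \eqref{eq:I}. There is $C=C(\beta,d,p,q,\mu_\bullet,\mu^\bullet)$ such that
\begin{align*}
 \|e^{-zA}f\|_p\le C|z|^{-\frac d2(\frac1q-\frac1p)}\|f\|_q\qquad(z\in\S_\beta,\ f\in\L^2_\sigma\cap\L^q).
\end{align*}
\end{theorem}

The case $q=p$ is \cite[Thm.~1.2]{H}. Section~\ref{sec:grad} treats the gradient.

\begin{theorem}[$\L^p$-bounds for the gradient]\label{thm:grad}
Let $\beta\in[0,\frac\pi2-\omega_0)$, and let $1<q\le p<\infty$ both lie in the range \eqref{eq:II}. There is $C=C(\beta,d,p,q,\mu_\bullet,\mu^\bullet)$ such that
\begin{align*}
 |z|^{\frac12}\|\nabla e^{-zA}f\|_p\le C|z|^{-\frac d2(\frac1q-\frac1p)}\|f\|_q\qquad(z\in\S_\beta,\ f\in\L^2_\sigma\cap\L^q).
\end{align*}
\end{theorem}

Together, Theorems~\ref{thm:sg} and~\ref{thm:grad} give \cite[Thms.~1.2--1.4]{H}. Their proofs use only $\L^2$ form theory, the boundedness of the Riesz transforms, the Riesz--Thorin theorem and the inequalities of Sobolev and Young. In Section~\ref{sec:calc} we add a general extrapolation theorem from \cite{AM} and recover \cite[Thm.~1.5]{H}.

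\begin{theorem}[$\H^\infty$-calculus on $\L^p$]\label{thm:calc}
Let $\varrho\in(\omega_0,\pi)$, and let $p\in(1,\infty)$ satisfy \eqref{eq:I}. There is $C=C(\varrho,d,p,\mu_\bullet,\mu^\bullet)$ such that
\begin{align*}
 \|\varphi(A)f\|_p\le C\|\varphi\|_\infty\|f\|_p\qquad(\varphi\in\H^\infty(\S_\varrho),\ f\in\L^2_\sigma\cap\L^p).
\end{align*}
\end{theorem}

Each of our tools has a history. Controlling the pressure by a dyadic sum and inserting it into Caccioppoli's inequality is Tolksdorf's idea \cite{T}, and Lemma~\ref{lem:loc} is a variant of his estimates. Absorbing cut-off errors on balls much larger than $|\lambda|^{-1/2}$ is the Masuda--Stewart technique \cite{Stewart}. It was applied to the classical Stokes operator on $\L^\infty$ by Abe, Giga and Hieber \cite{AGH} and by Geng and Shen \cite{GS}, who in the plane also combine it with a perturbative gain of integrability. The Neumann series goes back to Boyarski\u{\i} and Meyers \cite{Meyers}; Meyers-type estimates for Stokes systems appear in \cite{KW}. Section~\ref{sec:calc} follows the scheme of \cite{Auscher} and \cite{H}, with resolvents in place of the semigroup. Our contribution is the way these tools are combined. No result of \cite{H,HT,T,T2} is used.

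\section{Notation and background}\label{sec:notation}

Let $d\ge2$. We put $\S_\omega=\{z\in\IC\setminus\{0\}:|\arg z|<\omega\}$ for $\omega>0$ and $\S_0=(0,\infty)$. For a ball $B$ let $C_0(B)=B$ and $C_n(B)=2^nB\setminus\overline{2^{n-1}B}$, $n\ge1$. Function spaces are taken over $\IR^d$ unless a domain is shown, and the subscript $\sigma$ marks divergence-free fields. We write $\|\cdot\|_p$ for the $\L^p$-norm and $\langle\cdot,\cdot\rangle$ for the inner product of $\L^2$. Matrices carry the Euclidean norm, $(\nabla u)_{\alpha i}=\partial_\alpha u_i$ and $(\div X)_i=\sum_\alpha\partial_\alpha X_{\alpha i}$.

The Leray projection is $\IP=1-\nabla\Delta^{-1}\div$. Like all multipliers of degree zero below, it is a polynomial in the Riesz transforms and hence bounded on $\L^p$ for $1<p<\infty$ \cite{Stein}. Constants hidden in $\lesssim$ depend only on $d,\mu_\bullet,\mu^\bullet$ and on the angles and exponents in question.

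\subsection{Averages and tails}
For $g\in\L^2$, $x\in\IR^d$ and $r>0$ put
\begin{align*}
 [g]_r(x)=\Big(\fint_{B(x,r)}|g|^2\Big)^{\frac12},\qquad N_rg(x)=\sum_{k=0}^\infty2^{-k}[g]_{2^kr}(x)<\infty.
\end{align*}
We omit $x$ when it is fixed. Directly from the definition, for integers $k\ge0$,
\begin{align}\label{eq:N}
 [g]_{2^kr}\le N_{2^kr}g\le2^kN_rg,\qquad N_rg\le2^{kd/2}N_{2^kr}g.
\end{align}
The function $[g]_{2^k}^2$ is the convolution of $|g|^2$ with a kernel that is bounded in $\L^1\cap\L^\infty$, uniformly in $k\ge0$. Young's inequality from $\L^{q/2}$ to $\L^{p/2}$ and summation in $k$ give
\begin{align}\label{eq:Young}
 \|N_1g\|_p\lesssim\|g\|_q\qquad(2\le q\le p<\infty).
\end{align}

\subsection{The generalized Stokes operator}

\begin{assumption}\label{ass}
The coefficients $\mu\colon\IR^d\to\mathcal L(\IC^{d\times d})$ are measurable, and there are $\mu_\bullet,\mu^\bullet>0$ such that $\|\mu(x)\|\le\mu^\bullet$ almost everywhere and
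\begin{align*}
 \Re\langle\mu\nabla v,\nabla v\rangle\ge\mu_\bullet\|\nabla v\|_2^2\qquad(v\in\W^{1,2}(\IR^d;\IC^d)).
\end{align*}
\end{assumption}

Thus $\langle\mu\nabla v,\nabla v\rangle\in\overline{\S_{\omega_0}}$. If $\theta<\pi-\omega_0$ and $\lambda\in\S_\theta$, it follows that
\begin{align}\label{eq:coercive}
 |\lambda|\|v\|_2^2+\|\nabla v\|_2^2\lesssim\big|\lambda\|v\|_2^2+\langle\mu\nabla v,\nabla v\rangle\big|
\end{align}
for all $v\in\W^{1,2}$, divergence-free or not. By the Lax--Milgram lemma, for $f\in\L^2_\sigma$ and $F\in\L^2(\IR^d;\IC^{d\times d})$ there is exactly one $u\in\W^{1,2}_\sigma$ with
\begin{align}\label{eq:weak}
 \lambda\langle u,w\rangle+\langle\mu\nabla u+F,\nabla w\rangle=\langle f,w\rangle\qquad(w\in\W^{1,2}_\sigma).
\end{align}
This is the solution of \eqref{eq:Stokes}. For $F=0$ it equals $(\lambda+A)^{-1}f$, where $A$ is the operator on $\L^2_\sigma$ associated with the form $\langle\mu\nabla u,\nabla w\rangle$ on $\W^{1,2}_\sigma$. The adjoint $A^*$ belongs to $\mu^*$, which satisfies Assumption~\ref{ass} with the same constants.

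Given $\beta<\frac\pi2-\omega_0$, fix $\frac\pi2+\beta<\vartheta<\theta<\pi-\omega_0$. For $z\in\S_\beta$ let $\gamma_z$ be the boundary of $\S_\vartheta\cup B(0,1/|z|)$. Then, for $a\ge0$,
\begin{align}\label{eq:Cauchy}
 e^{-zA}=\frac1{2\pi i}\int_{\gamma_z}e^{z\lambda}(\lambda+A)^{-1}\,\d\lambda,\qquad\int_{\gamma_z}|e^{z\lambda}||\lambda|^{a-1}\,|\d\lambda|\lesssim|z|^{-a}.
\end{align}
The first integral converges in $\mathcal L(\L^2_\sigma,\W^{1,2}_\sigma)$ by \eqref{eq:coercive}. See \cite{Haase} for these standard facts.

\subsection{Pressure and scaling}\label{sec:scaling}
For $w\in\W^{1,2}$, test \eqref{eq:weak} with $\IP w$. Since $u$ and $f$ are divergence-free and $\nabla\IP w=\nabla w-\nabla^2\Delta^{-1}\div w$, we find that \eqref{eq:Stokes} holds in $\W^{-1,2}$ with
\begin{align}\label{eq:phi}
 \phi=\cR(\mu\nabla u+F)\in\L^2,\qquad\cR X=\sum_{\alpha,i}\partial_\alpha\partial_i\Delta^{-1}X_{\alpha i}.
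\end{align}
We collect the solution and the data in
\begin{align*}
 U=(|\lambda|^{\frac12}u,\nabla u),\qquad G=(|\lambda|^{-\frac12}f,F).
\end{align*}
With $\ell=|\lambda|^{-1/2}$, the field $\ell^{-1}u(\ell\,\cdot)$ solves \eqref{eq:Stokes} with parameter $\lambda/|\lambda|$, coefficients $\mu(\ell\,\cdot)$ and data $\ell f(\ell\,\cdot)$, $F(\ell\,\cdot)$. This replaces $U,G$ by $U(\ell\,\cdot),G(\ell\,\cdot)$ and preserves Assumption~\ref{ass} with its constants. It therefore suffices to prove resolvent estimates for $|\lambda|=1$.

\section{Decay estimates for the resolvent}\label{sec:decay}

In this section and the next, $\theta\in[0,\pi-\omega_0)$, $\lambda\in\S_\theta$, and $u$ solves \eqref{eq:Stokes} with $f\in\L^2_\sigma$ and $F\in\L^2$. Our aim is the following estimate.

\begin{proposition}[Tail estimate]\label{prop:tail}
Let $x\in\IR^d$, $r>0$ and $t=|\lambda|r^2$. Then
\begin{align}
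 N_rU&\lesssim N_rG&&\text{if }t\ge1,\label{eq:tail}\\
 [U]_r&\lesssim[G]_{2r}+t^{-\frac12}N_rG&&\text{if }t\ge1,\label{eq:large}\\
 [U]_r&\lesssim t^{-\frac{d+2}4}N_rG&&\text{if }t\le1.\label{eq:small}
\end{align}
\end{proposition}

Only \eqref{eq:tail} is needed for Theorem~\ref{thm:sg}. We start by localizing the equation. Every error term, the pressure included, comes with a factor $r^{-1}$.

\begin{lemma}[Localization]\label{lem:loc}
Let $|\lambda|=1$ and $B=B(x,r)$. Choose $\eta\in\C_c^\infty(2B)$ with $0\le\eta\le1$, $\eta=1$ on $B$ and $|\nabla\eta|\le2/r$. Put
\begin{align*}
 v=\eta u,\qquad H=\eta F-\mu(\nabla\eta\otimes u).
\end{align*}
There are $h,\psi\in\L^2$ such that
\begin{align}\label{eq:loc}
 \lambda v-\div(\mu\nabla v)+\nabla\psi=h+\div H
\end{align}
and
\begin{align}\label{eq:energy}
 r^{-\frac d2}\big(\|v\|_{\W^{1,2}}+\|h\|_2+\|H\|_2\big)\lesssim[G]_{2r}+r^{-1}(N_rU+N_rG).
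\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: The pressure.} Let $X=\mu\nabla u+F$ and split $\phi=\phi_1+\phi_2$ with $\phi_1=\cR(\mathbf 1_{4B}X)$. As $\cR$ is bounded on $\L^2$, we have $[\phi_1]_{2r}\lesssim[X]_{4r}$. Away from the origin, the kernel of $\cR$ is smooth and homogeneous of degree $-d$. So $\phi_2$ is smooth in $4B$, and for $y\in2B$ the mean value theorem gives
\begin{align*}
 |\phi_2(y)-\phi_2(x)|\lesssim r\int_{\IR^d\setminus4B}\frac{|X(y')|}{|x-y'|^{d+1}}\,\d y'\lesssim\sum_{k\ge3}2^{-k}[X]_{2^kr}.
\end{align*}
With $c=\phi_2(x)$ we conclude that
\begin{align}\label{eq:pressure}
 [\phi-c]_{2r}\lesssim N_rX\lesssim N_rU+N_rG.
\end{align}

\textbf{Step 2: The cut-off.} Multiply $\lambda u-\div X+\nabla(\phi-c)=f$ by $\eta$ and use $\eta X=\mu\nabla v+H$. This gives \eqref{eq:loc} with
\begin{align*}
 \psi=\eta(\phi-c),\qquad h=\eta f+(\phi-c)\nabla\eta-X^\top\nabla\eta.
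\end{align*}
Since $\div v=\nabla\eta\cdot u$, we have $\langle\psi,\div v\rangle=\langle(\phi-c)\nabla\eta,v\rangle$. Testing \eqref{eq:loc} with $v$ and applying \eqref{eq:coercive} therefore yields
\begin{align*}
 \|v\|_{\W^{1,2}}\lesssim\|h\|_2+\|H\|_2+\|(\phi-c)\nabla\eta\|_2.
\end{align*}
By the formulas for $h$ and $H$, the right-hand side is at most a constant times
\begin{align*}
 r^{\frac d2}\Big([G]_{2r}+r^{-1}\big([U]_{2r}+[G]_{2r}+[\phi-c]_{2r}\big)\Big).
\end{align*}
Now \eqref{eq:energy} follows from \eqref{eq:N} and \eqref{eq:pressure}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
By scaling let $|\lambda|=1$, so that $t=r^2$. Let $r\ge1$. We apply \eqref{eq:energy} with radius $2^kr$ and use $N_{2^kr}\le2^kN_r$ to get
\begin{align}\label{eq:step}
 [U]_{2^kr}\lesssim[G]_{2^{k+1}r}+r^{-1}(N_rU+N_rG)\qquad(k\ge0).
\end{align}
Multiplying by $2^{-k}$ and summing, we obtain
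\begin{align*}
 N_rU\le C_0N_rG+C_0r^{-1}N_rU
\end{align*}
with $C_0=C_0(\theta,d,\mu_\bullet,\mu^\bullet)\ge1$. Since $N_rU<\infty$, the last term can be absorbed if $r\ge2C_0$, and \eqref{eq:tail} holds for these $r$. For $0<r<2C_0$ let $k$ be the least integer with $2^kr\ge2C_0$. By \eqref{eq:N},
\begin{align*}
 N_rU\le2^{kd/2}N_{2^kr}U\lesssim2^{kd/2}N_{2^kr}G\le2^{k(d+2)/2}N_rG\lesssim r^{-\frac{d+2}2}N_rG.
\end{align*}
This proves \eqref{eq:small} and the remaining case of \eqref{eq:tail}. Finally, \eqref{eq:large} is \eqref{eq:step} for $k=0$ combined with \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $D$ be the series in the statement. Then $\|G\|_{\L^2(2^kB)}^2\le2^{\nu k}D$, and since $\nu<d+2$,
\begin{align*}
 N_rG\lesssim r^{-\frac d2}D^{\frac12}\sum_{k\ge0}2^{k(\nu-d-2)/2}\lesssim r^{-\frac d2}D^{\frac12}.
\end{align*}
Sobolev's inequality on $B$ gives
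\begin{align*}
 |\lambda|\Big(\fint_B|u|^p\Big)^{\frac2p}\lesssim|\lambda|[u]_r^2+t[\nabla u]_r^2\le\max\{1,t\}[U]_r^2.
\end{align*}
For $t\le1$ insert \eqref{eq:small}. For $t\ge1$ insert \eqref{eq:tail}, or \eqref{eq:large} if $G=0$ on $2B$. If $d\ge3$, the Sobolev constant for $p=\frac{2d}{d-2}$ works for all smaller $p$.
\end{proof}

\begin{remark}
The dependence on $p$ for $d=2$ is not listed in \cite[Thm.~1.1]{H}, but it cannot be avoided. Every $u\in\W^{1,2}_\sigma$ solves \eqref{eq:Stokes} with $f=\lambda u$ and $F=-\mu\nabla u$, and such $u$ need not be locally bounded.
\end{remark}

\section{$\L^p$-theory for the semigroup}\label{sec:sg}

We return to the localized equation \eqref{eq:loc}, now with $r=1$, and show that $\nabla v$ is integrable to a power $s>2$. Sobolev's embedding then carries $u$ beyond the exponent $\frac{2d}{d-2}$.

\subsection{Local higher integrability}
On matrix fields consider $\Pi=\nabla\Delta^{-1}\IP\div$, that is,
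\begin{align*}
 \widehat{\Pi X}(\xi)=\frac{\xi\xi^\top}{|\xi|^2}\,\widehat X(\xi)\Big(1-\frac{\xi\xi^\top}{|\xi|^2}\Big).
\end{align*}
This is an orthogonal projection in $\L^2$, and it is bounded on $\L^s$ for $1<s<\infty$. Cutting off low frequencies shows that each field in its range is an $\L^2$-limit of gradients of fields in $\W^{1,2}$. Hence $\Re\langle\mu Z,Z\rangle\ge\mu_\bullet\|Z\|_2^2$ whenever $Z=\Pi Z\in\L^2$.

\begin{lemma}[Neumann series]\label{lem:Meyers}
There is $\varepsilon\in(0,\frac1{2d}]$, depending only on $d,\mu_\bullet,\mu^\bullet$, with the following property. If $0\le\frac12-\frac1s\le\varepsilon$, $Z=\Pi Z\in\L^2$ and $\Pi\mu Z\in\L^s$, then $\|Z\|_s\lesssim\|\Pi\mu Z\|_s$.
\end{lemma}

\begin{proof}
Let $\tau=\mu_\bullet/(\mu^\bullet)^2$ and $K=\Pi(1-\tau\mu)\Pi$. For $Y$ in the range of $\Pi$,
\begin{align*}
 \|(1-\tau\mu)Y\|_2^2\le\big(1-2\tau\mu_\bullet+(\tau\mu^\bullet)^2\big)\|Y\|_2^2=\big(1-(\mu_\bullet/\mu^\bullet)^2\big)\|Y\|_2^2.
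\end{align*}
So $K$ is a strict contraction on $\L^2$. Since $\tau\mu^\bullet\le1$, its norm on $\L^4$ is bounded in terms of $d$. By the Riesz--Thorin theorem, there is $\varepsilon$ as stated such that $K$ is a strict contraction on $\L^s$, uniformly for $0\le\frac12-\frac1s\le\varepsilon$. Now $Z-KZ=\tau\Pi\mu Z$. Hence $Z=\tau\sum_{n\ge0}K^n\Pi\mu Z$, and this series converges in both $\L^2$ and $\L^s$.
\end{proof}

From now on $\varepsilon$ is this number.

\begin{proposition}[Local $\W^{1,s}$-estimate]\label{prop:local}
Let $|\lambda|=1$, $B=B(x,1)$ and $0\le\frac12-\frac1s\le\varepsilon$. Then
\begin{align*}
 \|u\|_{\W^{1,s}(B)}\lesssim N_1G(x)+\|F\|_{\L^s(2B)}.
\end{align*}
\end{proposition}

\begin{proof}
Denote the right-hand side by $Q$; we may assume that it is finite. Take $\eta,v,h,H$ from Lemma~\ref{lem:loc} with $r=1$. Since $\varepsilon<\frac1d$, the space $\W^{1,2}$ embeds into $\L^s$, on balls and on $\IR^d$. Thus \eqref{eq:tail} and \eqref{eq:energy} give
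\begin{align}\label{eq:Q}
 \|u\|_{\L^s(2B)}+\|v\|_{\W^{1,2}}+\|h\|_2+\|H\|_2\lesssim Q.
\end{align}
Decompose $\nabla v=Z+E$, where
\begin{align*}
 Z=\Pi\nabla v=\nabla\IP v,\qquad E=\nabla^2\Delta^{-1}\div v=\nabla^2\Delta^{-1}(\nabla\eta\cdot u).
\end{align*}
By \eqref{eq:Q} and the definition of $H$, we have $\|E\|_s+\|H\|_s\lesssim Q$.

Next let $Y=\Pi(\mu\nabla v+H)$, so that $\|Y\|_2\lesssim Q$. By \eqref{eq:loc} we have $\div(\mu\nabla v+H)=\lambda v-h+\nabla\psi$, and $\IP$ annihilates $\nabla\psi$. On the Fourier side this yields $|\xi||\widehat Y|\le|\lambda\widehat v-\widehat h|$ almost everywhere. Hence
\begin{align*}
 \|Y\|_s\lesssim\|Y\|_{\W^{1,2}}\lesssim Q.
\end{align*}
It follows that $\Pi\mu Z=Y-\Pi(H+\mu E)$ has $\L^s$-norm $\lesssim Q$. Lemma~\ref{lem:Meyers} gives $\|Z\|_s\lesssim Q$, and so $\|\nabla v\|_s\lesssim Q$. Since $v=u$ on $B$, this and \eqref{eq:Q} prove the claim.
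\end{proof}

\subsection{Global bounds}
It remains to integrate over the center of the ball.

\begin{proposition}[$\L^p$-bounds for the resolvent]\label{prop:global}
Let $2\le q\le p<\infty$ with $\frac12-\frac1p<\frac1d+\varepsilon$. Then
\begin{align*}
 |\lambda|^{\frac12}\|u\|_p\lesssim|\lambda|^{-\frac12+\frac d2(\frac1q-\frac1p)}\|f\|_q+\|F\|_p.
\end{align*}
If $\frac12-\frac1p\le\varepsilon$, then $\|\nabla u\|_p$ obeys the same bound.
\end{proposition}

\begin{proof}
By scaling let $|\lambda|=1$. Define $s$ by $\frac1s=\max\{\frac1p,\frac12-\varepsilon\}$. Then $2\le s\le p$ and $\frac1s-\frac1p<\frac1d$. Sobolev's embedding and Proposition~\ref{prop:local} give
\begin{align}\label{eq:localp}
 \|u\|_{\L^p(B(x,1))}\lesssim\|u\|_{\W^{1,s}(B(x,1))}\lesssim N_1f(x)+N_1F(x)+\|F\|_{\L^p(B(x,2))}.
\end{align}
Take the $\L^p$-norm in $x$. By Fubini's theorem and \eqref{eq:Young}, we get $\|u\|_p\lesssim\|f\|_q+\|F\|_p$. If $\frac12-\frac1p\le\varepsilon$, then $s=p$, and the middle term of \eqref{eq:localp} controls $\nabla u$ too.
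\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sg}]
Put $a=\frac d2(\frac1q-\frac1p)$. If $2\le q\le p$, Proposition~\ref{prop:global} with $F=0$ says that $\|(\lambda+A)^{-1}f\|_p\lesssim|\lambda|^{a-1}\|f\|_q$, and the claim follows from \eqref{eq:Cauchy}. If $q\le p\le2$, we apply this case to $A^*$ and the conjugate exponents $p'\le q'$. For $g\in\C_c^\infty$,
\begin{align*}
 |\langle e^{-zA}f,g\rangle|\le\|f\|_q\|e^{-\bar zA^*}\IP g\|_{q'}\lesssim|z|^{-a}\|f\|_q\|g\|_{p'}.
\end{align*}
If $q\le2\le p$, we factor $e^{-zA}=e^{-zA/2}e^{-zA/2}$ through $\L^2$.
\end{proof}

\section{Gradient estimates}\label{sec:grad}

Proposition~\ref{prop:global} covers the gradient for $p\ge2$. Because it admits data $\div F$, it covers $p<2$ by duality.

\begin{proof}[Proof of Theorem~\ref{thm:grad}]
Let $p>1$ satisfy \eqref{eq:II}. On $[1,\infty)$ the function $p\mapsto\frac1p$ has Lipschitz constant $1$, so $-\varepsilon<\frac1p-\frac12<\frac1d+\varepsilon$. In particular, \eqref{eq:II} implies \eqref{eq:I}. We claim that $u=(\lambda+A)^{-1}f$ satisfies
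\begin{align}\label{eq:gradres}
 \|\nabla u\|_p\lesssim|\lambda|^{-\frac12}\|f\|_p\qquad(\lambda\in\S_\theta,\ f\in\L^2_\sigma\cap\L^p).
\end{align}
For $p\ge2$ this is Proposition~\ref{prop:global}. For $p<2$ take $F\in\C_c^\infty$, and let $w$ solve \eqref{eq:Stokes} with parameter $\bar\lambda$, coefficients $\mu^*$ and data $(0,F)$. Testing each equation with the solution of the other gives $\langle\nabla u,F\rangle=-\langle f,w\rangle$. Proposition~\ref{prop:global} gives $\|w\|_{p'}\lesssim|\lambda|^{-1/2}\|F\|_{p'}$, and \eqref{eq:gradres} follows.

By \eqref{eq:Cauchy} with $a=\frac12$, the estimate \eqref{eq:gradres} proves the theorem for $q=p$. For $q<p$ write $\nabla e^{-zA}=\nabla e^{-zA/2}e^{-zA/2}$ and use Theorem~\ref{thm:sg}.
\end{proof}

\section{The $\H^\infty$-calculus}\label{sec:calc}

Let $\H^\infty(\S_\varrho)$ be the space of bounded holomorphic functions on $\S_\varrho$, and let $\H_0^\infty(\S_\varrho)$ consist of those with power decay at $0$ and $\infty$. The operator $A$ is injective and maximal accretive with numerical range in $\overline{\S_{\omega_0}}$. Hence Theorem~\ref{thm:calc} holds for $p=2$ \cite[Cor.~7.1.17]{Haase}. To pass to $p>2$ we use the following case of a theorem of Auscher and Martell \cite[Thm.~3.7]{AM}, which allows operators defined on an arbitrary vector space. Here $\cM$ is the uncentered maximal operator and $\cM_2g=(\cM|g|^2)^{1/2}$.

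\begin{theorem}[Auscher--Martell]\label{thm:AM}
Let $2<p<p_0<\infty$, and let $T$ and $S_r$, $r>0$, be linear operators on $\L^2_\sigma$. Suppose that
\begin{align*}
 \Big(\fint_B|TS_rf|^{p_0}\Big)^{\frac1{p_0}}\le C\cM_2(Tf)(y),\qquad\Big(\fint_B|T(1-S_r)f|^2\Big)^{\frac12}\le C\cM_2f(y)
\end{align*}
for all $f\in\L^2_\sigma$, all balls $B$ of radius $r$ and all $y\in B$. Then $\|Tf\|_p\le C'\|f\|_p$ for all $f\in\L^2_\sigma$, with $C'=C'(C,d,p,p_0)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:calc}]
By duality we may assume $p>2$. We may also assume $\varphi\in\H^\infty_0(\S_\varrho)$ and $\|\varphi\|_\infty=1$. Indeed, for general $\varphi$ the functions $\varphi_n(\zeta)=\frac{n\zeta}{1+n\zeta}\frac n{n+\zeta}\varphi(\zeta)$ lie in $\H_0^\infty(\S_\varrho)$ and satisfy $\|\varphi_n\|_\infty\lesssim\|\varphi\|_\infty$. Moreover $\varphi_n(A)f\to\varphi(A)f$ in $\L^2$, so Fatou's lemma applies.

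Fix $p_0\in(p,\infty)$ in the range \eqref{eq:I}. We apply Theorem~\ref{thm:AM} to $T=\varphi(A)$ and
\begin{align*}
 S_r=1-\prod_{k=1}^dA(\lambda_k+A)^{-1},\qquad\lambda_k=(kr)^{-2}.
\end{align*}
Let $B=B(x,r)$ and $y\in B$. Note that $N_Rg(x)\le2\cM_2g(y)$ for all $R\ge r$.

\textbf{Step 1: The first hypothesis.} Partial fractions give $S_r=\sum_{k=1}^dc_k\lambda_k(\lambda_k+A)^{-1}$ with $c_k$ independent of $r$. After scaling, \eqref{eq:localp} with $F=0$ reads
\begin{align*}
 \Big(\fint_{kB}|\lambda_k(\lambda_k+A)^{-1}g|^{p_0}\Big)^{\frac1{p_0}}\lesssim N_{kr}g(x)\qquad(g\in\L^2_\sigma).
\end{align*}
Take $g=Tf$ and use $TS_r=S_rT$.

\textbf{Step 2: The second hypothesis.} We have $T(1-S_r)=\Phi(A)$ with
\begin{align*}
 \Phi(\zeta)=\varphi(\zeta)\prod_{k=1}^d\frac\zeta{\lambda_k+\zeta},\qquad|\Phi(\zeta)|\lesssim\min\{1,(|\zeta|r^2)^d\}\quad(\zeta\in\S_\varrho).
\end{align*}
Choose $\chi\in\C_c^\infty(4B)$ with $0\le\chi\le1$, $\chi=1$ on $2B$ and $|\nabla\chi|\lesssim1/r$. Since $\div f=0$, the function $\nabla\chi\cdot f$ has mean zero on the annulus $C_2(B)$. By Bogovski\u{\i}'s theorem \cite[Sec.~III.3]{Galdi} and scaling, it equals $\div b$ for some $b\in\W^{1,2}_0(C_2(B))$ with $\|b\|_2\lesssim r\|\nabla\chi\cdot f\|_2$. Then $f_1=\chi f-b$ and $f_2=f-f_1$ belong to $\L^2_\sigma$, the field $f_2$ vanishes on $2B$, and $\|f_1\|_2\lesssim\|f\|_{\L^2(4B)}$. In particular $N_rf_2\lesssim N_rf$, and the calculus on $\L^2$ gives $[\Phi(A)f_1]_r\lesssim N_rf$.

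For $f_2$ we use
\begin{align*}
 \Phi(A)f_2=\frac1{2\pi i}\int_{\partial\S_\vartheta}\Phi(\zeta)\,\zeta(\zeta-A)^{-1}f_2\,\frac{\d\zeta}\zeta,\qquad\vartheta=\frac{\omega_0+\varrho}2.
\end{align*}
Apply \eqref{eq:small} and \eqref{eq:large} with $\lambda=-\zeta$ and $t=|\zeta|r^2$. The term $[G]_{2r}$ vanishes, so
\begin{align*}
 [\Phi(A)f_2]_r\lesssim\Big(\int_0^1t^{d-\frac{d+2}4}\,\frac{\d t}t+\int_1^\infty t^{-\frac12}\,\frac{\d t}t\Big)N_rf_2\lesssim N_rf.
\end{align*}
Hence $[\Phi(A)f]_r(x)\lesssim N_rf(x)\le2\cM_2f(y)$, and Theorem~\ref{thm:AM} completes the proof.
\end{proof}

\end{document}
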